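# Interacting random Dirac fermions at arbitrary coupling: density of states, freezing and rare regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-dimensional Dirac fermions with a random vector potential and a marginal current–current interaction, with no restriction on the strength of either. Two inequalities, valid sample by sample, reduce the partition function to independent dipoles in square boxes. From them we prove the low-energy behavior of the broadened density of states in the whole plane of the two couplings. The scaling law with dynamical exponent $z$ holds, up to constant factors and with an explicit logarithm in the frozen phase, when $z$ exceeds a threshold that we determine. In a second region, which does not exist without the interaction, rare dipoles give a different exponent. Both laws survive a Cauchy-distributed mass and scalar potential at energies above the width of that distribution.

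## I. Introduction

Dirac fermions in two dimensions are among the simplest models for the symmetry classes of Anderson localization [1]. A random vector potential of strength $g_A$ produces a line of fixed points, on which the density of states (DOS) behaves as $E^{2/z-1}$ with $z=1+g_A/\pi$ [2]. At strong disorder the zero-energy wave functions freeze [3], and so does $z$ [4,5].

How such fixed points respond to an interaction is less well understood. Fukui [6] added the marginal interaction $2gJ_RJ_L$ and derived one-loop scaling equations. He found that the line extends to a plane of fixed points with $z=1+(g_A+g)/\pi$. He also argued that this plane attracts generic disorder when $g$ is sufficiently negative. These results apply at weak coupling.

Horovitz and Le Doussal [4] treated the same plane, in its Coulomb gas form, by a replica variational method. They predicted $z$ at all couplings, and proposed the law $E^{2/z-1}$ for the phase in which the energy is relevant. In the frozen phase their method gives a logarithmic prefactor, whose power they expected to be wrong by a factor of three, in view of the renormalization group of Ref. [7]. The same gas describes vortices in the random phase XY model. There, rare frozen pairs have been studied in the approximation of independent pairs [8,9]. To our knowledge, none of these predictions has been proved for the interacting gas. Rigorous work on its free energy concerns the clean case [10].

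In this paper we determine the low-energy behavior at all couplings, without replicas, a variational ansatz or an expansion. We obtain four results.

1. We prove the scaling law up to constant factors. This includes the logarithm conjectured in Ref. [4].
2. We find where the law holds. It fails in part of the phase where it was proposed, and we obtain the exponent that replaces it.
3. We prove the same laws for the zeros of the partition function, which generalize the energy levels.
4. We extend the exponents to a model containing all three kinds of disorder together with the interaction.

Section II defines the model and states the main theorem. Section III derives bounds for a fixed sample. The random vector potential is treated in Sec. IV, and the random mass and scalar potential are added in Sec. V. Section VI compares the results with earlier work.

## II. The model and its Coulomb gas

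### A. From fermions to charges

We use the Hamiltonian and normalizations of Ref. [6],

$$
{\cal H}=\bar\psi\left[i\gamma_\mu(\partial_\mu-iA_\mu)+M\sigma_3+V\right]\psi+2gJ_RJ_L , \tag{2.1}
$$

with weight $\exp[-\int d^2x({\cal H}-E\bar\psi\psi)]$. The vector potential is Gaussian, with $\overline{A_\mu(x)A_\nu(y)}=g_A\delta_{\mu\nu}\delta(x-y)$. Until Sec. V we set $M=V=0$.

We first recall the standard mapping to a Coulomb gas [4,11]. Write the transverse part of $A_\mu$ as $\frac12\epsilon_{\mu\nu}\partial_\nu\Phi_0$. The field $\Phi_0$ has covariance $-(2g_A/\pi)\ln r$. For $g=0$ the chiral propagator is $e^{[\Phi_0(u)-\Phi_0(v)]/2}/2\pi(u-v)$ up to a gauge phase, where $u,v$ are complex coordinates.

The term of order $E^{2n}$ in the fermion determinant therefore contains $n$ charges $q=+1$ at points $u_i$ and $n$ charges $q=-1$ at points $v_j$. By Cauchy's formula their weight is

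$$
\left|\det\frac1{u_i-v_j}\right|^2e^{\sum_iq_i\Phi_0(x_i)}=e^{-U+\sum_iq_i\Phi_0(x_i)},\qquad
U=-\sum_{i\ne j}q_iq_j\ln|x_i-x_j| ,
$$

where $x_i$ runs over all $2n$ positions. The determinant at $E=0$ supplies the anomaly factor $\exp[-\frac1{8\pi}\int(\nabla\Phi_0)^2]$.

The interaction equals $-\frac g2(\bar\psi\gamma_\mu\psi)^2$, so it is an annealed vector potential of variance $g$. It replaces $\Phi_0$ by a fluctuating field $\Phi'$ with weight

$$
\exp\Big[-\frac1{8g}\int(\nabla\Phi'-\nabla\Phi_0)^2-\frac1{8\pi}\int(\nabla\Phi')^2\Big].
$$

This field has mean $\Phi=K\Phi_0$ and covariance $-(2gK/\pi)\ln r$, with $K=(1+g/\pi)^{-1}$. Integrating it out changes the weight to $\exp[-KU+\sum_i q_i\Phi(x_i)]$. The covariance of $\Phi$ is $-\sigma\ln r$. The two parameters of the gas are thus

$$
K=\frac1{1+g/\pi},\qquad \sigma=\frac{2g_A}{\pi}K^2 . \tag{2.2}
$$

Negative couplings $g>-\pi$ follow by continuation. Other regularizations reparametrize $g$, so we state the results in terms of $K>0$ and $\sigma\ge0$.

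### B. Cutoff and observables

As in Gaudin's model [12], we put the two signs of charge on interlaced lattices,

$$
\Lambda^+=\mathbb Z^2\cap[0,L)^2,\qquad \Lambda^-=\Lambda^++(\tfrac12,\tfrac12),
$$

with $L$ a power of two. After a rescaling of $E$, the partition function is the polynomial

$$
Z(E)=\sum_{\substack{X\subset\Lambda^+,\ Y\subset\Lambda^-\\ |X|=|Y|}}(-E^2)^{|X|}\,e^{-KU}\prod_{u\in X}e^{\Phi(u)}\prod_{v\in Y}e^{-\Phi(v)} . \tag{2.3}
$$

To cut off the disorder, fix a smooth, radial, nonnegative and positive definite function $\chi$, with $\chi(0)=1$ and $\chi(x)=0$ for $|x|\ge1$. Let $\Phi_\ell$ be the centered Gaussian field with independent increments in $\ell\ge1$ and covariance

$$
\overline{\Phi_\ell(x)\Phi_\ell(y)}=\sigma\int_1^\ell\chi\Big(\frac{x-y}t\Big)\frac{dt}t . \tag{2.4}
$$

Only differences of $\Phi$ enter Eq. (2.3). They are defined as the limits of those of $\Phi_\ell$ for $\ell\to\infty$. Equations (2.3) and (2.4) are our definition of the model, and the arguments below are proofs about it.

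Let $E_j$ be the $2L^2$ zeros of $Z$. We study

$$
p(\epsilon)=L^{-2}\,\overline{\ln Z(i\epsilon)},\qquad
\rho(\epsilon)=\frac{p'(\epsilon)}\pi,\qquad
N(E)=L^{-2}\,\overline{\#\{j:|E_j|\le E\}} .
$$

For $g=0$, the Cauchy–Binet formula gives $Z=\det(1-E^2GG^\dagger)$, with $G_{uv}=e^{[\Phi(u)-\Phi(v)]/2}/(u-v)$. The $E_j$ are then the eigenvalues of the Dirac Hamiltonian with chiral block $G^{-1}$. In that case $N$ is the integrated DOS, and $\rho$ is the DOS at the band center with Lorentzian broadening $\epsilon$. For every $g$, $\rho$ is the averaged local Green function at energy $i\epsilon$.

### C. The main result

Define $z=\zeta-K$ and a logarithmic exponent $\kappa$ by

$$
(\zeta,\kappa)=\begin{cases}(2+\sigma/2,\ 0)&(\sigma<4),\\ (4,\ 1/2)&(\sigma=4),\\ (2\sqrt\sigma,\ 3\sqrt\sigma/4)&(\sigma>4).\end{cases}
$$

We write $c$ and $C$ for positive constants independent of $\epsilon$, $L$ and the box size. The symbol $\asymp$ means that a ratio lies between two such constants.

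**Theorem 1.** *The following hold as $\epsilon\to0$, uniformly for $L\ge\epsilon^{-C}$. The three regions cover all $K>0$ and $\sigma\ge0$.*

*(I) If $z>\max(1,\sqrt\sigma/2)$, then*

$$
p(\epsilon)\asymp\epsilon\rho(\epsilon)\asymp N(\epsilon)\asymp\epsilon^{\nu}\,|\ln\epsilon|^{-2\kappa/z},\qquad \nu=\frac2z . \tag{2.5}
$$

*(II) If $\sigma>4$ and $\frac32\sqrt\sigma\le K<1+\sigma/2$, then each of $p$, $\epsilon\rho$ and $N$ equals $\epsilon^{\nu+o(1)}$, where*

$$
\nu=\frac2\sigma\Big(K+\sqrt{K^2-2\sigma}\Big)<2 . \tag{2.6}
$$

*(III) If $K>1+\sigma/2$, then $p\asymp\epsilon\rho\asymp\epsilon^2$. If $K=1+\sigma/2$, both equal $\epsilon^{2+o(1)}$.*

## III. A fixed vector potential

In this section we replace $e^{\Phi(u)}$ and $e^{-\Phi(v)}$ by arbitrary positive numbers $f(u)$ and $f(v)$. No disorder average is taken. For a set $B$, put

$$
T(B)=\sum_{u\in B\cap\Lambda^+}f(u)\sum_{v\in B\cap\Lambda^-}f(v).
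$$

Tang [9] approximated the gas by independent cells, each holding at most one pair. The two lemmas below turn that picture into inequalities.

### A. Upper bound

We average over random grids. This device is known from the theory of Coulomb systems [13], and its nested version from harmonic analysis [14].

Choose a square grid ${\cal D}_0$ with uniformly random orientation and offset. Its side is $2^\tau/4$, with $\tau$ uniform in $[0,1)$. Each cell contains at most one site, because the sites are at least $1/\sqrt2$ apart. Form ${\cal D}_{k+1}$ by grouping the cells of ${\cal D}_k$ into $2\times2$ blocks, choosing one of the four ways at random. Brackets $\langle\cdot\rangle$ denote the average over these grids.

**Lemma 1.** *Let $F(w)=\ln\sum_{n\ge0}w^n2^{-Kn^2}$. Then*

$$
\ln Z(i\epsilon)\le\Big\langle\sum_{k\ge1}\sum_{B\in{\cal D}_k}F\big(C\epsilon^24^{-Kk}\,T(B)\big)\Big\rangle . \tag{3.1}
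$$

*Moreover, $F(w)\le C_sw^s$ for every $s\in(0,1]$.*

*Proof.* We first express $U$ as an exact average of hierarchical energies. Two points at distance $r$ share a cell of side $t$ with probability $b(r/t)$, where $b(x)$ is the angular average of $(1-x|\cos\theta|)_+(1-x|\sin\theta|)_+$. We have $1-b(x)\le\sqrt2x$, and $b(x)=0$ for $x\ge\sqrt2$.

The mean number of levels that separate two distinct sites, multiplied by $\ln2$, is therefore

$$
\int_{1/4}^\infty[1-b(r/t)]\frac{dt}t=\int_0^{4r}[1-b(x)]\frac{dx}x=\ln r+c_0 ,
$$

with a numerical constant $c_0$. In particular, almost surely all sites lie in one cell from some level on.

Let $Q(B)$ be the charge in the cell $B$, and define

$$
U_{\cal D}=\ln2\sum_{k\ge0}\sum_{B\in{\cal D}_k}Q(B)^2 .
$$

By neutrality, the inner sum equals $-\sum q_iq_j$ over the ordered pairs separated at level $k$. Since $\sum_{i\ne j}q_iq_j=-2n$, we obtain

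$$
U=\langle U_{\cal D}\rangle-2c_0n . \tag{3.2}
$$

The logarithm of a sum of exponentials is convex. Hence $\ln Z\le\langle\ln Z_{\cal D}\rangle$, where $Z_{\cal D}$ is defined with $U_{\cal D}-2c_0n$ in place of $U$.

Next fix the grid and match opposite charges level by level. In each cell $B$, form as many pairs as possible from the charges left unmatched in its four children. Call the number of new pairs $n_B$. Exactly $|Q(B)|$ charges remain unmatched in $B$.

Both members of a pair formed at level $k$ are unmatched at levels $0,\dots,k-1$. Denoting the level of $B$ by $k_B$, we get

$$
\sum_B|Q(B)|=2\sum_Bk_Bn_B .
$$

The four children $B'$ of $B$ satisfy $R\equiv\sum_{B'}|Q(B')|\ge2n_B$. If $n_B\ge1$, the Cauchy–Schwarz inequality gives

$$
\sum_{B'}\big[Q(B')^2-|Q(B')|\big]\ge\frac{R^2}4-R\ge n_B^2-2n_B .
$$

If $n_B=0$, the left side is nonnegative, so the same final bound holds. Adding these relations, we find

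$$
U_{\cal D}\ge\ln2\sum_B\big[2(k_B-1)n_B+n_B^2\big]. \tag{3.3}
$$

A configuration is determined by its pairs. The sum of $\prod f$ over the choices of $n_B$ pairs in $B$ is at most $T(B)^{n_B}$. Summing independently over every $n_B$ gives Eq. (3.1), with $C=4^Ke^{2Kc_0}$.

Finally, $F(w)\le Cw$ for $w\le1$. For $w\ge1$, completing the square in $n$ gives $F(w)\le C(1+\ln^2w)$. These imply the last claim. ∎

The term $n_B^2$ in Eq. (3.3) is essential. It prevents many dipoles from exploiting the same favorable region.

### B. Lower bound

For an integer $\ell$, pack $[0,L)^2$ with disjoint blocks that are integer translates of $[0,5\ell)\times[0,3\ell)$. In each block mark the translates of

$$
Q^+=[\ell,2\ell)\times[\ell,2\ell),\qquad Q^-=[3\ell,4\ell)\times[\ell,2\ell).
$$

**Lemma 2.** *For every $\ell$,*

$$
\ln Z(i\epsilon)\ge\sum_{\rm blocks}\ln\Big[1+c\,\epsilon^2\ell^{-2K}\sum_{u\in Q^+\cap\Lambda^+}f(u)\sum_{v\in Q^-\cap\Lambda^-}f(v)\Big]. \tag{3.4}
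$$

*Proof.* Keep only the configurations in which each block is either empty, or holds one positive charge in $Q^+$ and one negative charge in $Q^-$. It suffices to show that they satisfy $U\le2n\ln\ell+Cn$.

Spread each charge uniformly over a disk of radius $\ell/2$. Let $\delta_\ell$ be the normalized density of one disk, and $\mu$ the total charge density. The disks do not overlap, so by Newton's theorem the mutual energies are unchanged. Each self-energy is $-\ln\ell$ plus a constant. Thus

$$
U\le2n\ln\ell+Cn+2\pi\int\frac{d^2k}{(2\pi)^2}\frac{|\hat\mu(k)|^2}{k^2}.
$$

We have $\mu=\nabla\cdot{\bf P}$, where the dipole $(u,v)$ contributes

$$
{\bf P}(x)=(v-u)\int_0^1\delta_\ell\big(x-u-t(v-u)\big)\,dt .
$$

This contribution is supported in its own block and is bounded by $C/\ell$. The Fourier integral is at most $\int|{\bf P}|^2\le Cn$. ∎

## IV. The random vector potential

We now average over $\Phi$. From here on $\ell$ and $r$ are powers of two.

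### A. Reduction to one box

Let $T_\ell=T([0,\ell)^2)$, with the lattices extended to the whole plane, and define

$$
w_\ell=\epsilon^2\ell^{-2K}T_\ell,\qquad S_\ell=\sum_{u\in\mathbb Z^2\cap[0,\ell)^2}e^{\Phi_\ell(u)} .
$$

A cell of level $k$ fits into a square with integer corners and side $\ell=2^{k+1}$. For $\ell\le L$, at most $CL^2/\ell^2$ such cells meet the sample. For $\ell>L$ a bounded number do, and each has $T(B)\le T_L$. Their contributions form a geometric series bounded by $Cw_L^s$. Lemma 1 therefore gives, for every $L$,

$$
p(\epsilon)\le C\sum_{\ell=1,2,4,\dots}\ell^{-2}\;\overline{w_\ell^{\,s(\ell)}} . \tag{4.1}
$$

Here the exponents $s(\ell)$ may be chosen freely from any fixed finite subset of $(0,1]$.

For the lower bound write $\Phi=\Phi_\ell+\Phi^>$. The field $\Phi_\ell$ has range $\ell$. Hence the sums of $e^{\Phi_\ell}$ over $Q^+$ and of $e^{-\Phi_\ell}$ over $Q^-$ are independent copies of $S_\ell$.

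Condition on $\Phi_\ell$. By Jensen's inequality, the double sum in Eq. (3.4) is at least the product of these two copies times $e^W$, where $W$ is a weighted mean of $\Phi^>(u)-\Phi^>(v)$. Since $W$ is a centered Gaussian, it is nonnegative with probability at least $1/2$. For $L\ge5\ell$ and every $\lambda>0$, it follows that

$$
p(\epsilon)\ge c\,\ell^{-2}\,{\rm Prob}[S_\ell\ge\lambda]^2\,\ln\big(1+c\,\epsilon^2\ell^{-2K}\lambda^2\big). \tag{4.2}
$$

### B. The case $z>\max(1,\sqrt\sigma/2)$

Put $m(\ell)=\ell^\zeta(1+\ln\ell)^{-\kappa}$ and $s_c=\min(1,2/\sqrt\sigma)$. We use three published results.

**(a) Kahane's inequality [15].** Suppose two centered Gaussian fields have the same constant variance and satisfy ${\rm Cov}\,X\le{\rm Cov}\,Y+C$. Then $\overline{(\int e^Y)^s}\le C'\,\overline{(\int e^X)^s}$ for $0<s<1$, where $C'$ depends only on $C$ and $s$.

**(b) Convergence of multiplicative chaos.** The variable $m(\ell)^{-1}\int_{[0,\ell]^2}e^{\Phi_\ell}d^2x$ converges in law to a nonzero limit. This is proved in Ref. [15] for $\sigma<4$, in Theorem 5 of Ref. [16] for $\sigma=4$, and in Theorem 2.2 of Ref. [17] for $\sigma>4$.

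**(c) Moments on a tree [18, Sec. 4].** Consider the binary branching random walk $X$ of depth $n$, with Gaussian steps of mean $-2\ln2$ and variance $2\ln2$. The moments of order $0<s<1/\theta$ of $n^{3\theta/2}\sum e^{\theta X}$ for $\theta>1$, and of $n^{1/2}\sum e^X$ for $\theta=1$, are bounded uniformly in $n$.

**Lemma 3.** *For $0<s<s_c$,*

$$
\overline{S_\ell^{\,s}}\le Cm(\ell)^s,\qquad {\rm Prob}[S_\ell\ge c\,m(\ell)]\ge c . \tag{4.3}
$$

*If in addition $s\zeta>1$, then $\overline{T_\ell^{\,s}}\le Cm(\ell)^{2s}$.*

*Proof.* For $\sigma<4$, the first bound follows from Jensen's inequality and $\overline{S_\ell}=\ell^{2+\sigma/2}$.

For $\sigma\ge4$, bisect the square alternately in the two directions. This identifies its sites with the leaves of a binary tree of depth $n=2\log_2\ell$. The field $\frac{\sqrt\sigma}2(X+4\ln\ell)$ is centered and has variance $\sigma\ln\ell$. Its covariance is at most $\sigma\ln(\ell/|u-u'|)+C$, and hence at most that of $\Phi_\ell$ plus a constant. Facts (a) and (c), with $\theta=\sqrt\sigma/2$, give the first bound.

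Replacing $\Phi_\ell(x)$ by its value at the integer part of $x$ changes the covariance by a bounded amount. Facts (a) and (b) and Fatou's lemma then give $\overline{S_\ell^{\,s}}\ge c\,m(\ell)^s$. Applying the Paley–Zygmund inequality to $S_\ell^{\,s}$, with $2s<s_c$, proves the second bound.

For the last claim, assign each pair $(u,v)$ to the largest $r$ for which the standard dyadic squares of side $r$ containing $u$ and $v$ do not touch. Take $r=1$ if there is no such $r$. This splits $T_\ell$ into sums over pairs of squares. There are at most $C(\ell/r)^2$ pairs of side $r$, and within each of them $|u-v|\le6r$.

In such a sum, the part $\Phi-\Phi_r$ of $\Phi(u)-\Phi(v)$ has bounded variance. By concavity of $x^s$, averaging over this part costs only a constant factor. The remaining sums over the two squares are independent copies of $S_r$; note that $S_1=1$. Using $(x+y)^s\le x^s+y^s$, we find

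$$
\overline{T_\ell^{\,s}}\le C\sum_{r\le\ell}(\ell/r)^2\,m(r)^{2s}\le Cm(\ell)^{2s},
$$

where the last step uses $s\zeta>1$. ∎

The condition defining region I is precisely $1/z<s_c$. Choose exponents $0<s'<1/z<s<s_c$. Then $s\zeta>sz>1$, and Lemma 3 gives

$$
\overline{w_\ell^{\,s}}\le C\big[\epsilon\,\ell^{-K}m(\ell)\big]^{2s}.
$$

By Jensen's inequality the same bound holds with $s'$ in place of $s$.

Choose a power of two $\xi$ with $\epsilon\,\xi^{-K}m(\xi)\asymp1$, that is,

$$
\xi\asymp\epsilon^{-1/z}|\ln\epsilon|^{\kappa/z}.
$$

In Eq. (4.1), use $s$ for $\ell\le\xi$ and $s'$ for $\ell>\xi$. Up to powers of $\ln\ell$, the terms grow as $\ell^{2(sz-1)}$ below $\xi$ and decay as $\ell^{-2(1-s'z)}$ above it. Hence $p\le C\xi^{-2}$.

Equation (4.2), with $\ell=\xi$ and $\lambda=c\,m(\xi)$, gives $p\ge c\,\xi^{-2}$. This proves Eq. (2.5) for $p$.

### C. The case $\sigma>4$ and $\frac32\sqrt\sigma\le K<1+\sigma/2$

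Subadditivity over individual pairs gives $\overline{T_\ell^{\,s}}\le C\ell^{4+\sigma s^2}$ for $0<s\le1$. Equation (4.1) becomes

$$
p(\epsilon)\le C\epsilon^{2s}\sum_\ell\ell^{h(s)},\qquad h(s)=2-2Ks+\sigma s^2 . \tag{4.4}
$$

In region II we have $K^2>2\sigma$, $h(1)>0$ and $K/\sigma<1$. So $h$ has two roots in $(0,1)$, and the larger one is $\nu/2$. Taking $s$ just below it gives $p\le\epsilon^{\nu-o(1)}$.

The lower bound comes from unusually high peaks of $\Phi$.

**Lemma 4.** *For $a\ge2\sqrt\sigma$, ${\rm Prob}[S_\ell\ge\ell^a]\ge\ell^{2-a^2/(2\sigma)-o(1)}$.*

*Proof.* We use the standard multiscale second moment method [19]. Fix an integer $J$ and put $r_j=\ell^{j/J}$. Call a site $u$ high if

$$
\Phi_{r_j}(u)-\Phi_{r_{j-1}}(u)\ge\frac aJ\ln\ell\qquad(j=1,\dots,J).
$$

These $J$ events are independent, and each has probability $\omega=\ell^{-a^2/(2\sigma J)+o(1)}$. The number $H$ of high sites has mean $\ell^2\omega^J$.

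Suppose $r_j\le|u-u'|<r_{j+1}$. The first $j$ increments at $u'$ are then independent of all increments at $u$. Therefore

$$
\overline{H^2}\le\overline H\Big(1+C\sum_{j=0}^J\ell^{2(j+1)/J}\omega^j\Big)\le\overline H\,\ell^{2/J+o(1)},
$$

where we used $a^2\ge4\sigma$. It follows that

$$
{\rm Prob}[H\ge1]\ge\overline H^{\,2}/\,\overline{H^2}\ge\ell^{2-a^2/(2\sigma)-2/J-o(1)} .
$$

One high site implies $S_\ell\ge\ell^a$, and $J$ is arbitrary. ∎

Take $a=K+\sqrt{K^2-2\sigma}=\sigma\nu/2$. The condition $K\ge\frac32\sqrt\sigma$ ensures that $a\ge2\sqrt\sigma$. From $h(a/\sigma)=0$ we obtain $a^2/\sigma-2=(a-K)\nu$. Use Eq. (4.2) with $\ell^{a-K}\asymp1/\epsilon$ and $\lambda=\ell^a$. It gives

$$
p(\epsilon)\ge\ell^{2-a^2/\sigma-o(1)}=\epsilon^{\nu+o(1)} .
$$

### D. The case $K\ge1+\sigma/2$

Equation (4.2), with $\ell=\lambda=1$, gives $p\ge c\epsilon^2$. If $K>1+\sigma/2$, then $h(1)<0$, and Eq. (4.4) gives $p\le C\epsilon^2$.

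If $K=1+\sigma/2$, then $\overline{w_\ell}\le C\epsilon^2\ell^2$. In Eq. (4.1), use $s=1$ for $\ell\le1/\epsilon$ and $s=1/2$ for larger $\ell$. This gives $p\le C\epsilon^2|\ln\epsilon|$.

### E. The density of states and the zeros

The function $p$ is nonnegative and convex in $\ln\epsilon$. For every $A>1$, therefore,

$$
\frac{p(\epsilon)-p(\epsilon/A)}{\ln A}\le\pi\epsilon\rho(\epsilon)\le\frac{p(2\epsilon)}{\ln2}.
$$

Where $p$ is known up to constants, take $A$ to be a large constant. Elsewhere take $A=\epsilon^{-\delta}$ with arbitrarily small $\delta$. This proves the statements about $\rho$.

We treat the zeros in a form that also applies in Sec. V. Let $P(E)=L^{-2}\,\overline{\ln|Z(E)|}$, and suppose that

$$
P(0)\ge0,\qquad P(E)\le\hat p(|E|).
$$

At present $P(0)=0$, and we may take $\hat p=p$ because $|Z(E)|\le Z(i|E|)$. Jensen's formula gives

$$
\int_0^EN(t)\frac{dt}t\le\hat p(E)-P(0),\qquad N(E)\le\frac{\hat p(2E)}{\ln2}. \tag{4.5}
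$$

The second inequality is the required upper bound on $N$.

Since $Z$ has real coefficients, $|Z(i\epsilon)/Z(0)|^2=\prod_j|1+\epsilon^2/E_j^2|$. Hence

$$
P(i\epsilon)-P(0)\le\frac12\int\ln\Big(1+\frac{\epsilon^2}{t^2}\Big)dN(t)=\int_0^\infty\frac{\epsilon^2N(t)}{t(t^2+\epsilon^2)}\,dt .
$$

Split the last integral at $\epsilon/A$ and $A\epsilon$, and bound the first piece by Eq. (4.5). The result is

$$
\frac{\ln(1+A^2)}2\,N(A\epsilon)\ge P(i\epsilon)-\hat p(\epsilon/A)-\epsilon^2\int_{A\epsilon}^\infty N(t)\frac{dt}{t^3}. \tag{4.6}
$$

Our upper bounds hold for every $L$, and $N\le2$ always. In regions I and II we have $0<\nu<2$.

In region I, as $\epsilon\to0$, the two subtracted terms are at most $C(A^{-\nu}+A^{\nu-2})\,p(\epsilon)$. A large constant $A$ therefore gives $N(A\epsilon)\ge c\,p(\epsilon)$.

In region II, take $A=\epsilon^{-\delta}$. The subtracted terms are then smaller than $p(\epsilon)$ by a power of $\epsilon$, so $N(\epsilon^{1-\delta})\ge\epsilon^{\nu+o(1)}$. Letting $\delta\to0$ completes the proof of Theorem 1. ∎

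## V. The random mass and scalar potential

We now restore $M$ and $V$. They shift the energy seen by a charge by $y=V+M$ on $\Lambda^+$ and by $y=V-M$ on $\Lambda^-$. In Eq. (2.3) this means the replacement

$$
(-E^2)^{|X|}\ \to\ (-1)^{|X|}\prod_{x\in X\cup Y}[E-y(x)] .
$$

The weights no longer have a fixed sign. As in Lloyd's model [20], we take the $y(x)$ to be independent Cauchy variables of half-width $\Gamma$, independent of $\Phi$. The functions $P$ and $N$ now refer to this model, while $p$ still refers to $\Gamma=0$.

**Theorem 2.** *In regions I and II, for every $\delta>0$,*

$$
N(E)=E^{\nu+o(1)}\qquad(E\to0),
$$

*uniformly for $\Gamma\le E^{1+\delta}$ and $L\ge E^{-C}$.*

*Proof.* The partition function is affine in each $y(x)$. For any complex $w$, the Cauchy average obeys

$$
\overline{\ln|y-w|}=\tfrac12\ln\big[({\rm Re}\,w)^2+(|{\rm Im}\,w|+\Gamma)^2\big]\ge\ln|{-i\Gamma}-w| .
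$$

So replacing one variable $y(x)$ by $-i\Gamma$ cannot increase the average of $\ln|Z|$. Doing this at every site in turn gives

$$
P(i\epsilon)\ge p(\epsilon+\Gamma)\qquad(\epsilon\ge0). \tag{5.1}
$$

In particular $P(0)\ge0$.

For an upper bound, use $|E-y|\le(|E|+\Gamma)\eta$, with $\eta=1+|y|/\Gamma$. Lemma 1 then applies with $\epsilon=|E|+\Gamma$ and $f=\eta e^{\pm\Phi}$.

The variable $\eta$ has finite moments of every order $\theta<1$. Let $s\le\theta$, and let $\mathbb E_\eta$ denote the average over $\eta$ alone. Jensen's inequality, subadditivity and Hölder's inequality give

$$
\mathbb E_\eta\,T_\ell[f]^s\le C\Big(\sum_{u,v}e^{\theta[\Phi(u)-\Phi(v)]}\Big)^{s/\theta}\le C\,\ell^{4s(1-\theta)/\theta}\,T_\ell^{\,s}.
$$

In Eq. (4.1), the extra factor amounts to lowering $K$ by $2(1-\theta)/\theta$.

The exponents $s$ and $s'$ used in Secs. IV B and IV C are below one. The inequalities required of them are strict, so they remain true for $\theta$ close to one. Thus, for every $\delta'>0$ and small $r+\Gamma$, we may take

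$$
\hat p(r)=C(r+\Gamma)^{\nu-\delta'} .
$$

Equation (4.5) gives the upper bound on $N$. For the lower bound, use Eqs. (4.6) and (5.1) with $E=A\epsilon$ and $A=\epsilon^{-\delta''}$. Choose $\delta''$ so small that $\Gamma\le\epsilon/A$, and then choose $\delta'\ll\delta''$. The subtracted terms are negligible as before, and letting $\delta''\to0$ proves the claim. ∎

For $g=0$, Eq. (5.1) is an equality, which is Lloyd's solution. The power law is then rounded off below $\Gamma$, so the restriction to energies above $\Gamma$ is needed.

## VI. Summary and discussions

We have determined the low-energy behavior on the whole plane formed by the random vector potential and the marginal interaction. In the couplings of Eq. (2.1), the dynamical exponent is

$$
z=\begin{cases}2-\dfrac{\pi}{\pi+g}+\dfrac{\pi g_A}{(\pi+g)^2}&\big(g_A\le2(\pi+g)^2/\pi\big),\\[3mm] \dfrac{\sqrt{8\pi g_A}-\pi}{\pi+g}&\big(g_A\ge2(\pi+g)^2/\pi\big).\end{cases}
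$$

To first order this is Fukui's $1+(g_A+g)/\pi$. It coincides with the variational exponent of Ref. [4], whose disorder parameter is our $\sigma/2K^2$. The logarithm in Eq. (2.5) corresponds to $\gamma=3/2$ in the notation of that paper. This confirms its conjecture and excludes its variational value $\gamma=1/2$.

The DOS, however, is not always governed by $z$. Region II is the set

$$
g_A\le\frac{2\pi}9,\qquad 0<1+\frac g\pi<\frac12\Big(1-\sqrt{1-4g_A/\pi}\Big),
$$

and in it

$$
\rho(\epsilon)=\epsilon^{\nu-1+o(1)},\qquad \nu=\frac{\pi+g}{g_A}\Big(1+\sqrt{1-4g_A/\pi}\Big).
$$

The dominant configurations there are isolated dipoles, each joining an exceptional maximum of $\Phi$ to an exceptional minimum. These are the frozen pairs of Refs. [8,9]. Lemma 1 shows that no collective configuration gives a smaller exponent.

As an example, take $K=8$ and $\sigma=24$. Then $z=4\sqrt6-8\approx1.80$, and the scaling law predicts a DOS vanishing as $\epsilon^{0.11}$. The true exponent is $\nu-1=0$. More generally, for every $g_A>0$ the DOS diverges once $g$ is close enough to $-\pi$. This reverses the one-loop trend, in which a negative interaction suppresses the DOS. For $g_A<\pi/8$ the divergence occurs with $z<0$, where the energy is an irrelevant perturbation.

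Some questions are not settled here. In region III the regular term $\epsilon^2$ dominates $p$, and our bounds do not resolve a weaker singular term beneath it. This region contains the weakly coupled fixed points with $g+g_A<0$. For $g\ne0$ we count the zeros by modulus and make no claim that they are real. Finally, Eq. (5.1) relies on the Cauchy distribution. A corresponding lower bound for Gaussian mass and scalar disorder would be a natural next step towards the generic model of Ref. [6].
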